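\documentclass[a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\Var}{\mathrm{Var}}

\begin{document}

\title{Spatial populations with seed-bank:\\ a short proof of the finite-systems scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
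The finite-systems scheme of Greven and den Hollander says that a large finite system of interacting diffusions with seed-bank looks locally like an equilibrium of the infinite system, whose density follows a renormalised diffusion. We give a short proof. Its core is an inequality for two solutions driven by the same noise: the positive and the negative part of their difference have orthogonal martingale parts, and this makes the usual $L_1$-contraction strict. The rest reduces to a resolvent formula for one lineage. When the wake-up time has finite mean, we obtain the scheme under weaker assumptions than before. When it has infinite mean, the original statements need corrections. We identify these and prove the corrected statements, for both slow and fast growing seed-banks.
\end{abstract}

\section{Introduction}

Section~\ref{ss.goal} describes what we prove, Section~\ref{ss.model} defines the model, and Section~\ref{ss.earlier} relates the proof to earlier work.

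\subsection{Goal}\label{ss.goal}

A finite population eventually loses one of its two types, even when its infinite counterpart keeps both. The \emph{finite-systems scheme} describes how this happens. For populations with seed-bank it is the subject of Greven and den Hollander \cite{GH23}, whose sections we cite from the arXiv version of September 2022. Their proof verifies the ten assumptions of an abstract theorem from \cite{CG94b}, using duality, the ergodic theory of \cite{GHO22} and arguments from \cite{DGV95}. Our goal is a direct proof. We obtain the following.
\begin{itemize}
\item \emph{Finite mean wake-up time.} Theorem~\ref{T1} contains the finite-systems scheme of \cite[Sections 2.2 and 2.4]{GH23}, for every diffusion function and without symmetry of the migration.
\item \emph{Infinite mean wake-up time.} Theorems~\ref{T1} and \ref{T2} give the two regimes of \cite[Section 2.5]{GH23}. Those statements are false in the generality claimed, and we add two conditions (Assumption~\ref{A4}). In the slow regime both conditions are necessary, so we prove the scheme whenever it is true. In the fast regime only the condition on the initial law is additional, and at the endpoint values of the tail exponent the time scales involve logarithms.
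\end{itemize}

\subsection{Migration, resampling and seed-bank}\label{ss.model}

Let $\G$ be a countably infinite Abelian group and $a(i,j)=a(0,j-i)$ an irreducible kernel with $\sum_j a(0,j)<\infty$. Write $\hat a$ for its symmetrisation and $a_t,\hat a_t$ for the time-$t$ kernels. The seed-bank has colours $m\in\mathbb N_0$, with sizes $K_m>0$ and rates $e_m>0$ such that $\sum_mK_me_m<\infty$. Put $\rho=\sum_mK_m$. This is Model 2 of \cite{GH23}. Model 1 is the case of a single colour and needs no separate treatment.

Let $\S=\G\times\{A,D_0,D_1,\dots\}$ and $o=(0,A)$. A \emph{lineage} is the Markov chain on $\S$ with rates
\[
b((i,A),(j,A))=a(i,j),\qquad b((i,A),(i,D_m))=K_me_m,\qquad b((i,D_m),(i,A))=e_m .
\]
Its generator is $B$ and its semigroup is $P_t$. For $z\in E=[0,1]^\S$ we write $x_i=z_{(i,A)}$ (active) and $y_{i,m}=z_{(i,D_m)}$ (dormant). The system is
\begin{equation}\label{sde}
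\d x_i=(Bz)_{(i,A)}\,\d t+\sqrt{g(x_i)}\,\d w_i,\qquad \d y_{i,m}=e_m(x_i-y_{i,m})\,\d t .
\end{equation}
Here the $w_i$ are independent two-sided Brownian motions. The function $g$ belongs to the class $\CG$ of Lipschitz functions on $[0,1]$ that vanish at $0$ and $1$ and are positive in between. The second equation integrates to
\begin{equation}\label{dorm}
y_{i,m}(t)=\e^{-e_ms}y_{i,m}(t-s)+\int_0^se_m\e^{-e_mr}x_i(t-r)\,\d r .
\end{equation}

\begin{assumption}{\bf [Coexistence regime]}\label{A1}
Either $\rho<\infty$, and we put $\gamma=1$. Or $K_m\asymp m^{-\alpha}$ and $e_m\asymp m^{-\beta}$ with $\alpha\le1<\alpha+\beta$, so that $\rho=\infty$, and we put $\gamma=(\alpha+\beta-1)/\beta\in(0,1]$. In both cases
\[
\int_1^\infty t^{-(1-\gamma)/\gamma}\,\hat a_t(0,0)\,\d t<\infty .
\]
\end{assumption}

Let $\nu_\theta$ be the limit law of the system started from the constant $\theta\in[0,1]$. This is the equilibrium of \cite{GHO22}, and Corollary~\ref{C.eq} constructs it anew. Define
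\[
(\CF g)(\theta)=\E_{\nu_\theta}[g(x_0)],\qquad q(t)=\sum_{i\in\G}P_t(o,(i,A))^2,\qquad \hat B=\int_0^\infty q(t)\,\d t .
\]
Thus $\hat B$ is the mean time that two independent lineages spend active in a common colony. Their migration kernel is $a$, also when $a\neq\hat a$.

\subsection{Method and earlier work}\label{ss.earlier}

The scheme goes back to Cox and Greven \cite{CG90}. For diffusions without seed-bank it is due to Cox, Greven and Shiga \cite{CGS95}. From that tradition we keep the identification of the density through its quadratic variation (see also \cite{CCC16}). From \cite{CG94a} we keep the coupling by common noise and, in Lemma~\ref{L.clus}, the comparison of $g$ with a parabola, which \cite{GH23} also uses.

What replaces the ergodic theory and the abstract theorem is Lemma~\ref{L.key}, which we have not found in the literature. Products of orthogonal martingales are familiar from mutually catalytic branching \cite{DP98}. Conclusions like Proposition~\ref{P.forget} were obtained by duality for linear systems in \cite{CKP00}. For stochastic heat equations with small Lipschitz noise they were obtained by $L_2$-contraction in \cite{GL20,Ch26}, where equilibria are built from the remote past, as we do here.

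Besides textbook stochastic calculus and ergodic theory, we quote three facts.
\begin{itemize}
\item The system \eqref{sde} has a unique strong solution in $E$ \cite[Section 2]{GHO22}.
\item A continuous semimartingale with $\d\langle X\rangle\le C|X|\,\d t$ has no local time at $0$ \cite[Section IX.3]{RY99}.
\item For $f\in\CG$, the equation $\d X=\sqrt{f(X)}\,\d w$ on $[0,1]$ is well-posed \cite[Section IX.3]{RY99}.
\end{itemize}

\paragraph{Outline.} Section~\ref{s.res} states the results. Sections~\ref{s.coup}--\ref{s.lin} contain the coupling and the estimates for one lineage. Sections~\ref{s.slow}--\ref{s.fast} prove the two theorems. Appendix~\ref{app} explains why Assumption~\ref{A4} is needed. Constants $c,C$ do not depend on $n$, which is always taken large.

\section{Results: Finite-systems scheme}\label{s.res}

Section~\ref{ss.set} introduces the finite systems. Sections~\ref{ss.slow} and \ref{ss.fast} state the theorems and compare them with \cite{GH23}.

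\subsection{General setting}\label{ss.set}

\paragraph{Truncation.} Let $\G_n$ be finite quotient groups of $\G$. We identify each with a set of representatives, in such a way that every $i\in\G$ lies in $\G_n$ for large $n$. Let $a^n(i,j)$ be the sum of $a(i,k)$ over the class of $j$. Let $M_n\to\infty$ ($M_n=0$ in Model 1), and put $\S_n^L=\G_n\times\{A,D_0,\dots,D_L\}$ and $\S_n=\S_n^{M_n}$. The finite system $z^n$ solves \eqref{sde} on $\S_n$ with kernel $a^n$. Its associated objects are written $b^n,B^n,P^n_t,q_n$. Define
\[
W_n(t)=1+\sum_{m=0}^{M_n}K_m\frac{e_mt}{1+e_mt},\qquad \beta_n=|\G_n|\,W_n(\infty)^2,\qquad H_n(t)=\frac1{|\G_n|}\int_0^t\frac{\d r}{W_n(r)^2}.
\]
One may think of $W_n(t)$ as the size of the part of a colony that a lineage explores in time $t$. Note that $H_n(t)\ge t/\beta_n$.

The \emph{macroscopic variable} and the \emph{empirical measure} are
\[
\hat\theta^n(t)=\frac1{|\G_n|}\sum_{i\in\G_n}\frac{x^n_i(t)+\sum_{m=0}^{M_n}K_my^n_{i,m}(t)}{W_n(\infty)},\qquad
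\CE^n(t)=\frac1{|\G_n|}\sum_{i\in\G_n}\delta_{\tau_iz^n(t)},
\]
where $\tau_i$ is the shift. We view $z^n$ as an element of $E$ by extending it periodically in space, and by the value $\hat\theta^n$ to the colours $m>M_n$.

\paragraph{Assumptions.} For a character $\xi$ of $\G_n$ put $\Lambda_\xi=\sum_ja^n(0,j)(1-\xi(j))$ and $\lambda_\xi=\mathrm{Re}\,\Lambda_\xi$. Then $\hat a^n_t(0,0)=|\G_n|^{-1}\sum_\xi\e^{-t\lambda_\xi}$.

\begin{assumption}{\bf [Truncated migration]}\label{A2}
There are $\psi_n$ such that $\lambda_\xi\ge c/\psi_n$ for all $\xi\ne1$, and $\hat a^n_t(0,0)\le C\hat a_t(0,0)$ for all $t\le\psi_n$.
\end{assumption}

This follows from the assumptions in \cite[Section 2.1]{GH23}. There $\psi_n$ is a mixing time, so $\sup_i\big||\G_n|a^n_{s\psi_n}(0,i)-1\big|\le\frac12$ for some fixed $s$, whence $\e^{-s\psi_n\lambda_\xi}\le\frac12$. There also $a^n_t(0,i)\le Ca_t(0,i)$ for $t\le\psi_n$, and it remains to use $\hat a^n_{2t}(0,0)=\sum_ia^n_t(0,i)^2$.

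\begin{assumption}{\bf [Initial law]}\label{A3}
The law $\mu_n$ of $z^n(0)$ is shift invariant. If $\rho<\infty$, then $\mu_n$ converges weakly to a shift ergodic law $\mu$, and $\theta=\E_\mu[x_0+\sum_mK_my_{0,m}]/(1+\rho)$.
\end{assumption}

The choice made in \cite{GH23} to achieve this is the restriction of $\mu$ to $\S_n$ followed by a uniform random shift.

\begin{assumption}{\bf [Conditions for $\rho=\infty$]}\label{A4}
For some $\theta\in[0,1]$:
\begin{itemize}
\item[(L)] $(P^n_{t_n}z^n(0))_o\to\theta$ in probability whenever $t_n\to\infty$.
\item[(G)] $\Gamma_n=|\G_n|^{-1}\sum_{\xi\ne1}1/\lambda_\xi$ satisfies $\Gamma_n=o(W_n(\infty))$.
\end{itemize}
\end{assumption}

Condition (L) is a form of the Liggett conditions on which the proofs in \cite[Section 3]{GH23} rest. It holds for colour regular laws whose spatial correlations decay uniformly in the colour (Lemma~\ref{L.init}). Taking $t_n$ very large shows that (L) implies $\hat\theta^n(0)\to\theta$.

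For $\rho=\infty$ put $\beta_n^*=M_n^\beta$. Splitting the sum in $W_n(t)$ at $m=t^{1/\beta}$ gives, for $2\le t\le\infty$,
\begin{equation}\label{W}
W_n(t)\asymp(t\wedge\beta_n^*)^{1-\gamma}\quad(\gamma<1),\qquad W_n(t)\asymp\log(t\wedge\beta_n^*)\quad(\gamma=1).
\end{equation}
Hence, for $2\le t\le\beta_n^*$,
\begin{equation}\label{H}
|\G_n|H_n(t)\asymp\begin{cases}1,&\gamma<\frac12,\\ \log t,&\gamma=\frac12,\\ t^{2\gamma-1},&\frac12<\gamma<1,\\ t/\log^2t,&\gamma=1.\end{cases}
\end{equation}
Assumptions~\ref{A1}--\ref{A2} give $\Gamma_n\le C\int_0^{\psi_n}\hat a_t(0,0)\,\d t\le C(1+\psi_n^{(1-\gamma)/\gamma})$. So (G) is automatic when $\hat a$ is transient. It is also automatic when $\psi_n=o((\beta_n^*)^\gamma)$, which follows from the hypotheses of \cite{GH23} in the fast regime.

\subsection{Finite and slow growing seed-bank}\label{ss.slow}

\begin{theorem}{\bf [Finite-systems scheme]}\label{T1}
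Let Assumptions~\ref{A1}--\ref{A3} hold. If $\rho=\infty$, let also Assumption~\ref{A4} hold and let $H_n(\beta_n^*)\to0$.
\begin{itemize}
\item[{\rm(a)}] $\CF g\in\CG$. If $g(x)=dx(1-x)$, then $(\CF g)(x)=d^*x(1-x)$ with $d^*=d/(1+d\hat B)$.
\item[{\rm(b)}] $(\hat\theta^n(s\beta_n))_{s\ge0}$ converges in law in $C([0,\infty),[0,1])$ to the diffusion
\[
\d\Theta(s)=\sqrt{(\CF g)(\Theta(s))}\,\d w(s),\qquad\Theta(0)=\theta .
\]
\item[{\rm(c)}] If $T_n\to\infty$ and $T_n/\beta_n\to s\in[0,\infty]$, then
\[
\CL\big[\hat\theta^n(T_n),\CE^n(T_n)\big]\to\CL\big[\Theta(s),\nu_{\Theta(s)}\big],\qquad \CL[z^n(T_n)]\to\E[\nu_{\Theta(s)}].
\]
Here $\Theta(\infty)$ is Bernoulli with mean $\theta$, and $\nu_0,\nu_1$ are the point masses at the constants $0,1$.
\end{itemize}
\end{theorem}

\paragraph{Comments.} For $\rho<\infty$ we have $\beta_n\sim(1+\rho)^2|\G_n|$, for any choice of $M_n$. For $\rho=\infty$, \eqref{H} shows that $H_n(\beta_n^*)\to0$ throughout the slow regime (I) of \cite{GH23}.

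The accompanying claim in \cite{GH23} about the time at which $z^n$ hits a trap is not covered, and it cannot hold as formulated. By \eqref{dorm}, a system that is not started in a trap never reaches one.

\subsection{Fast growing seed-bank}\label{ss.fast}

Let $\zeta^\theta$ be the stationary solution of \eqref{sde} with marginal $\nu_\theta$ constructed in Corollary~\ref{C.eq}. It is driven by the same Brownian motions as $z^n$. Put $\Upsilon_n(t)=1\{x^n_0(t)>\frac12\}$.

\begin{theorem}{\bf [Equilibrium, clustering and switching]}\label{T2}
Let $\rho=\infty$ and let Assumptions~\ref{A1}--\ref{A4} hold. Let $T_n\to\infty$ and $1\le L_n\le M_n$.
\begin{itemize}
\item[{\rm(a)}] If $H_n(T_n)\to0$, then $\CE^n(T_n)\to\nu_\theta$ in probability. If also $L_n^\beta\ll T_n$, then for every $i\in\G$,
\[
\max_{k\in\{A,D_0,\dots,D_{L_n}\}}\E\big|z^n_{(i,k)}(T_n)-\zeta^\theta_{(i,k)}(T_n)\big|\to0 .
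\]
\item[{\rm(b)}] If $1+H_n(L_n^\beta)\ll H_n(T_n)$, then
\[
\max_{u\in\S_n^{L_n}}\E|z^n_u(T_n)-\Upsilon_n(T_n)|\to0,\qquad\P(\Upsilon_n(T_n)=1)\to\theta .
\]
\item[{\rm(c)}] If $W_n(T_n)\ll W_n(\infty)$, then $\hat\theta^n(T_n)\to\theta$ in probability. If $H_n(T_n)\to\infty$ and $W_n(T_n)\ll W_n(T_n')$, then $\Upsilon_n(T_n)$ and $\Upsilon_n(T'_n)$ are asymptotically independent.
\end{itemize}
\end{theorem}

\paragraph{Comments.} Let $\frac12<\gamma<1$ and $\beta_n^{**}=|\G_n|^{1/(2\gamma-1)}\ll\beta_n^*$. By \eqref{W}--\eqref{H} we recover the three ranges of \cite[Section 2.5.3]{GH23}.
\begin{itemize}
\item For $T_n\ll\beta_n^{**}$, part (a) gives equilibrium.
\item For $\beta_n^{**}\ll T_n\ll\beta_n^*$, parts (b) and (c) give partial clustering to any depth $L_n\ll T_n^{1/\beta}$. The active average is then close to $\Upsilon_n$, the full average is close to $\theta$, and separated time scales give independent values of $\Upsilon_n$.
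\item For $T_n\gg\beta_n^*$, part (b) with $L_n=M_n$ gives complete clustering.
\end{itemize}
For $\gamma=\frac12$ the same follows when times are compared on the logarithmic scale, as \cite{GH23} does for its two regimes. For $\gamma=1$ the scale $\beta_n^{**}=|\G_n|$ of \cite{GH23} must be replaced by $|\G_n|\log^2|\G_n|$, and the comparisons in (c) are logarithmic. For example, if $\beta_n^*\asymp|\G_n|^2$, then at time $|\G_n|\log|\G_n|$ part (a) gives equilibrium, not clustering.

We express convergence ``to depth $L_n$'' coordinatewise and uniformly in the colour. Read literally, the definition in \cite{GH23} asks for convergence in total variation, which \eqref{dorm} rules out for the clustered limits.

\section{Preparation: Coupling}\label{s.coup}

Section~\ref{ss.key} proves the coupling inequality. Section~\ref{ss.forget} deduces that the system forgets everything about its initial state except the density.

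\subsection{The coupling inequality}\label{ss.key}

Let $V$ be a bounded process with $\d V_v=(BV)_v\,\d s+\d Y_v$. Applying the product rule to $P_{t-s}(u,v)V_v(s)$ and summing over $v$ gives
\begin{equation}\label{voc}
\d\,(P_{t-s}V(s))_u=\sum_vP_{t-s}(u,v)\,\d Y_v(s),\qquad0\le s\le t .
\end{equation}
In our applications the martingale parts of the $Y_v$ are orthogonal with bounded rates, and the drift of $Y_v$ is at most $C(1+\sum_{v'}b(v,v'))$. The series therefore converge, since the mean number of jumps of a lineage in finite time is finite. For $V=z$ we get
\begin{equation}\label{mild}
(P_Lz(t))_u=(P_{t+L}z(0))_u+\sum_i\int_0^tP_{t+L-s}(u,(i,A))\sqrt{g(x_i(s))}\,\d w_i(s),
\end{equation}
and likewise for $z^n$.

\begin{lemma}{\bf [Strict contraction]}\label{L.key}
Let $z,z'$ solve \eqref{sde} with the same Brownian motions and deterministic initial states. Put $\Delta=z-z'$ and $\phi(x)=x-\frac14x^2$. Then
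\[
\E|\Delta_u(t)|\le\phi\big((P_t|\Delta(0)|)_u\big)+\tfrac14(P_t\Delta(0))_u^2\le(P_t|\Delta(0)|)_u .
\]
\end{lemma}

\begin{proof}
Write $\d\Delta_v=(B\Delta)_v\,\d s+\d\CM_v$. The martingales $\CM_v$ are orthogonal. Since $(\sqrt x-\sqrt{x'})^2\le|x-x'|$, we have $\d\langle\CM_v\rangle\le\mathrm{Lip}(g)|\Delta_v|\,\d s$. So Tanaka's formula for the positive and negative parts has no local time term. Also $\pm1_{\{\pm\Delta_v>0\}}(B\Delta)_v\le(B\Delta^\pm)_v$, because the jump rates are non-negative. Hence
\begin{equation}\label{tanaka}
\d\Delta^\pm_v\le(B\Delta^\pm)_v\,\d s\pm1_{\{\pm\Delta_v>0\}}\,\d\CM_v ,
\end{equation}
meaning that the difference of the two sides is a drift of the indicated sign.

By \eqref{voc}, the processes $N^\pm_s=(P_{t-s}\Delta^\pm(s))_u$ are continuous supermartingales with values in $[0,1]$. Their martingale parts are orthogonal, because the two indicators in \eqref{tanaka} are never both $1$. By the product rule, $(1-N^+)(1-N^-)$ is a submartingale. At time $t$ it equals $1-|\Delta_u(t)|$. Therefore
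\[
\E|\Delta_u(t)|\le N_0^++N_0^--N_0^+N_0^-=\phi(N_0^++N_0^-)+\tfrac14(N_0^+-N_0^-)^2 .\qedhere
\]
\end{proof}

\begin{lemma}{\bf [Finite versus infinite]}\label{L.fin}
There are numbers $\epsilon_n(u,t)$, non-decreasing in $t$ and tending to $0$ as $n\to\infty$, with the following property. If $z^n(0)=z(0)$ on $\S_n$, then for $u\in\S_n$,
\[
\E|z^n_u(t)-z_u(t)|\le\epsilon_n(u,t),\qquad\big|(P^n_tz^n(0))_u-(P_tz(0))_u\big|\le\epsilon_n(u,t).
\]
\end{lemma}

\begin{proof}
Put $\delta_n(v)=1_{\{v\in\S_n\}}\sum_{v'}|b^n(v,v')-b(v,v')|$. These functions are uniformly bounded and tend to $0$ pointwise. Let $\Delta=z^n-z$ on $\S_n$ and $\Delta=0$ elsewhere. On $\S_n$ the drift of $\Delta$ differs from $B\Delta$ by at most $\delta_n$. As in \eqref{tanaka}, the drift of $|\Delta|$ is then at most $B|\Delta|+\delta_n$, and off $\S_n$ this is trivial. By \eqref{voc}, the first bound holds with $\epsilon_n(u,t)=\int_0^t(P_s\delta_n)_u\,\d s$. The second follows by taking means for a fixed initial state.
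\end{proof}

\subsection{Loss of memory}\label{ss.forget}

We now use that $\hat B<\infty$. This is proved in Lemma~\ref{L.R}, independently of the present subsection.

\begin{proposition}{\bf [Only the density is remembered]}\label{P.forget}
Let $t_k\to\infty$, and let $\Delta^k$ be the difference of two solutions of \eqref{sde} with the same Brownian motions and possibly random initial states. Suppose that $(P_{t_k-r}\Delta^k(0))_u\to0$ in probability for every active $u$ and every $r\ge0$. Then $\E|\Delta^k_u(t_k)|\to0$ for every $u\in\S$.
\end{proposition}

\begin{proof}
Put $f(u,r)=\limsup_k\E|\Delta^k_u(t_k-r)|$. Let $\ell$ be the supremum of $f(u,r)$ over active $u$ and $r\ge0$. By \eqref{dorm} and Fatou's lemma, $f(u,r)\le\ell$ for dormant $u$ as well.

Fix an active $u$ and $r,L\ge0$, and put $s_k=t_k-r-L$. Fatou's lemma, \eqref{mild} and the hypothesis give
\[
\limsup_k\E(P_L|\Delta^k(s_k)|)_u\le\ell,\qquad\limsup_k\E(P_L\Delta^k(s_k))_u^2\le\|g\|_\infty\int_L^\infty q .
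\]
Apply Lemma~\ref{L.key} on $[s_k,s_k+L]$. Since $\phi$ is concave and increasing on $[0,1]$, we get $f(u,r)\le\phi(\ell)+\frac14\|g\|_\infty\int_L^\infty q$. Letting $L\to\infty$ gives $\ell\le\ell-\frac14\ell^2$, so $\ell=0$.
\end{proof}

\begin{corollary}{\bf [Equilibria]}\label{C.eq}
Let $z^{s,\theta}$ be the solution started at time $s$ from the constant $\theta$. As $s\to-\infty$, each $z_u^{s,\theta}(t)$ converges in $L_1$, uniformly in $\theta$. The limit $\zeta^\theta$ is a stationary solution. Its marginal $\nu_\theta$ is shift ergodic, and
\begin{equation}\label{eqprop}
\E|\zeta^\theta_u-\zeta^{\theta'}_u|\le|\theta-\theta'|,\qquad\E_{\nu_\theta}[x_0]=\theta,\qquad\Var_{\nu_\theta}(x_0)=\hat B\,(\CF g)(\theta).
\end{equation}
\end{corollary}

\begin{proof}
Take $t=0$, any $\theta_k$, and any $s_k'\le s_k\to-\infty$. By \eqref{mild}, for active $u$,
\[
\E\Big[\big((P_{|s_k|-r}\,z^{s_k',\theta_k}(s_k))_u-\theta_k\big)^2\Big]\le\|g\|_\infty\int_{|s_k|-r}^\infty q\to0 .
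\]
Proposition~\ref{P.forget}, applied to $z^{s'_k,\theta_k}-z^{s_k,\theta_k}$ from time $s_k$ on, gives the uniform Cauchy property. The $L_1$-contraction in Lemma~\ref{L.key} shows that the limit is a solution, and gives the first part of \eqref{eqprop}. The two moments follow from \eqref{mild} with $L=0$. Finally, $\zeta^\theta(0)$ is a shift equivariant function of the i.i.d.\ family $(w_i)$, so its law is ergodic.
\end{proof}

\section{Preparation: A single lineage}\label{s.lin}

Section~\ref{ss.res} derives the resolvent formula. Section~\ref{ss.est} uses it for three estimates. Assumptions~\ref{A1}--\ref{A3} are in force, and so is Assumption~\ref{A4} when $\rho=\infty$.

\subsection{The resolvent formula}\label{ss.res}

Write $\tilde f(t)=\int_0^\infty\e^{-r/t}f(r)\,\d r$. If $f\ge0$ is non-increasing, then
\begin{equation}\label{mono}
tf(t)\le2\tilde f(t).
\end{equation}
Start a lineage on $\S_n$ at $o$. Let $J(t)\in\{A,D_0,\dots,D_{M_n}\}$ be its internal state and $\sigma(t)$ the time it has spent active. Given $J$, its position has law $a^n_{\sigma(t)}(0,\cdot)$. Put
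\[
\varphi_n(\lambda,t)=\E\big[\e^{-\lambda\sigma(t)};J(t)=A\big],\qquad p_n(t)=\varphi_n(0,t).
\]
The chain $J$ is reversible with weights $1,K_0,\dots,K_{M_n}$. So for $\lambda\ge0$ the function $\varphi_n(\lambda,\cdot)$ is a diagonal entry of a self-adjoint contraction semigroup, and is therefore non-increasing. Also $p_n(\infty)=1/W_n(\infty)$. Conditioning on the first jump of $J$ gives
\begin{equation}\label{res}
\tilde\varphi_n(\lambda,t)=\Big(\lambda+\frac1t+\sum_{m=0}^{M_n}\frac{K_me_m}{1+e_mt}\Big)^{-1}=\frac t{\lambda t+W_n(t)} .
\end{equation}
By \eqref{mono},
\begin{equation}\label{pt}
\varphi_n(\lambda,t)\le\frac2{\lambda t+W_n(t)},\qquad0\le p_n(t)-p_n(\infty)\le\frac2{W_n(t)}-\frac2{W_n(\infty)} .
\end{equation}

The Fourier coefficient of $P^n_t(o,(\cdot,A))$ at $\xi$ is $\varphi_n(\Lambda_\xi,t)$, whose modulus is at most $\varphi_n(\lambda_\xi,t)$. Parseval's identity gives
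\begin{equation}\label{pars}
\sum_{i\in\G_n}\Big(P^n_t(o,(i,A))-\frac{p_n(t)}{|\G_n|}\Big)^2=q_n(t)-\frac{p_n(t)^2}{|\G_n|}\le R_n(t):=\frac1{|\G_n|}\sum_{\xi\ne1}\varphi_n(\lambda_\xi,t)^2,
\end{equation}
with equality for symmetric $a$. The trivial character is accounted for by the non-increasing function
\[
Z_n(t)=|\G_n|^{-1}\big(p_n(t)-p_n(\infty)\big)^2 .
\]

\subsection{Three estimates}\label{ss.est}

\begin{lemma}{\bf [Mixing in space]}\label{L.R}
$\lim_{L\to\infty}\limsup_n\int_L^\infty R_n=0$. Moreover, $\int_0^\infty R_n\le C$ and $\hat B<\infty$.
\end{lemma}

\begin{proof}
By \eqref{pt}, \eqref{W} and $W_n\ge1$, we have for $t\ge2$
\[
\varphi_n(\lambda,t)^2\le C(\lambda t+t^{1-\gamma})^{-2}+C1_{\{\gamma<1\}}(\lambda t+W_n(\infty))^{-2}.
\]
The second term contributes at most $C\Gamma_n/W_n(\infty)$ to $\int_L^\infty R_n$, and this tends to $0$ by (G). For the first term substitute $s=1/t$, and use that $x^{-2}\le C\int_0^{\psi_n}r\e^{-rx}\d r$ for $x\ge c/\psi_n$. By Assumption~\ref{A2}, its contribution is at most
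\[
\frac C{|\G_n|}\sum_{\xi\ne1}\int_0^{1/L}\frac{\d s}{(\lambda_\xi+s^\gamma)^2}\le C\int_0^\infty\hat a_r(0,0)\Big[r\int_0^{1/L}\e^{-rs^\gamma}\d s\Big]\d r .
\]
The bracket is at most $\min(r/L,\,Cr^{-(1-\gamma)/\gamma})$. Assumption~\ref{A1} and dominated convergence give the first claim. The second follows because $R_n\le1$. Finally, $q_n\to q$ pointwise by Lemma~\ref{L.fin}, so $\hat B<\infty$ by \eqref{pars} and Fatou's lemma.
\end{proof}

\begin{lemma}{\bf [Mixing in the seed-bank]}\label{L.Z}
Under the hypotheses of Theorem~\ref{T1}, $\int_0^{\beta_n}Z_n\to0$.
\end{lemma}

\begin{proof}
Let $\rho<\infty$. By \eqref{pt}, $p_n(t)-p_n(\infty)\le2\sum_mK_m/(1+e_mt)$. This bound does not depend on $n$ and vanishes as $t\to\infty$. The claim follows because $\beta_n\le C|\G_n|$.

Let $\rho=\infty$. By \eqref{pt}, $\int_0^{\beta_n^*}Z_n\le4H_n(\beta_n^*)$. For $t\ge\beta_n^*$ we have $W_n(t)\ge cW_n(\infty)$ and $W_n(\infty)-W_n(t)\le CW_n(\infty)\beta_n^*/t$. Hence $Z_n(t)\le C(\beta_n^*/t)^2/\beta_n$, and $\int_{\beta_n^*}^\infty Z_n\le C\beta_n^*/\beta_n\le CH_n(\beta_n^*)\to0$.
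\end{proof}

\begin{lemma}{\bf [Initial laws]}\label{L.init}
If $\rho<\infty$, then {\rm(L)} holds. If $\rho=\infty$, then {\rm(L)} holds when $\mu_n$ is the randomly shifted restriction of a shift invariant law $\mu$ such that $\lim_m\E_\mu[y_{0,m}]=\theta$ and $\lim_{j\to\infty}\sup_m|\mathrm{Cov}_\mu(y_{0,m},y_{j,m})|=0$.
\end{lemma}

\begin{proof}
For an internal state $k$ put $\theta_k=\E_\mu[z_{(0,k)}]$ and $\eta_{n,k}(s)=\|\sum_ja^n_s(0,j)z^n_{(j,k)}(0)-\theta_k\|_2$. By shift invariance and Jensen's inequality, $\eta_{n,k}$ is non-increasing. Minkowski's inequality and the forward equation for $J$ give
\[
\big\|(P^n_tz^n(0))_o-\E[\theta_{J(t)}]\big\|_2\le\E\big[\eta_{n,J(t)}(\sigma(t))\big],\qquad
\P(J(t)=D_m)=K_m\int_0^te_m\e^{-e_ms}p_n(t-s)\,\d s .
\]
Let $t_n\to\infty$. Then $\sigma(t_n)\to\infty$ in probability, since $\sigma$ is non-decreasing and $A$ is recurrent for the untruncated chain.

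If $\rho<\infty$, then $p_n(t)\to1/(1+\rho)$ as $n,t\to\infty$ by \eqref{pt}. So the law of $J(t_n)$ converges in total variation to $(1,K_0,K_1,\dots)/(1+\rho)$, and $\E[\theta_{J(t_n)}]\to\theta$. For fixed $k$, the limit $\lim_n\eta_{n,k}(s)$ is the corresponding norm under $\mu$. It vanishes as $s\to\infty$ by the spectral theorem, because $a$ is irreducible and $\mu$ is ergodic. This proves (L).

If $\rho=\infty$, then $p_n(t)\to0$ as $n,t\to\infty$. So the colour of $J(t_n)$ tends to infinity in probability, and $\E[\theta_{J(t_n)}]\to\theta$. If all the covariances are at most $\delta$ outside a finite set $F$, then $\eta_{n,D_m}(s)^2\le\delta+|F|\,\hat a^n_{2s}(0,0)$ for all $m\le M_n$. Now let $n\to\infty$, $s\to\infty$ and $\delta\downarrow0$.
\end{proof}

\section{Proofs: finite and slow growing seed-bank}\label{s.slow}

Section~\ref{ss.loc} shows that the finite system is locally in equilibrium. Section~\ref{ss.pf1} deduces Theorem~\ref{T1}.

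\subsection{Local equilibrium}\label{ss.loc}

The variable $\hat\theta^n$ is the average of $z^n$ under the stationary law of a lineage, so it has no drift:
\begin{equation}\label{mart}
\d\hat\theta^n=\frac{p_n(\infty)}{|\G_n|}\sum_{i\in\G_n}\sqrt{g(x^n_i)}\,\d w_i,\qquad\d\langle\hat\theta^n\rangle=\frac1{\beta_n|\G_n|}\sum_{i\in\G_n}g(x^n_i)\,\d t .
\end{equation}
Put $h_n(t)=\E[g(x^n_0(t))]$. Since $\hat\theta^n\in[0,1]$, it follows that $\int_0^\infty h_n\le\beta_n$.

\begin{proposition}{\bf [Local equilibrium]}\label{P.loc}
Let $T_n\to\infty$ and $\int_0^{T_n\wedge\beta_n}Z_n\to0$. Then $\CE^n(T_n)(f)-\nu_{\hat\theta^n(T_n)}(f)\to0$ in probability for every $f\in C(E)$. If also $\hat\theta^n(T_n)\to\theta$ in probability, then $\E|z^n_u(T_n)-\zeta^\theta_u(T_n)|\to0$ for every $u\in\S$.
\end{proposition}

\begin{proof}
Choose $t_n\to\infty$ so slowly that $t_n\le T_n$, $t_n\ll\beta_n$ and $\epsilon_n(u,t_n)\to0$ for every $u$. Put $S_n=T_n-t_n$ and $\vartheta_n=\hat\theta^n(S_n)$. By \eqref{mart}, $\hat\theta^n(T_n)-\vartheta_n\to0$ in $L_2$.

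\medskip\noindent{\bf 1.} Fix $r\ge0$. By \eqref{mild} and \eqref{mart}, the difference $(P^n_{t_n-r}z^n(S_n))_o-\vartheta_n$ equals
\[
(P^n_{T_n-r}z^n(0))_o-\hat\theta^n(0)+\sum_{i\in\G_n}\int_0^{S_n}\Big[P^n_{T_n-r-s}(o,(i,A))-\frac{p_n(\infty)}{|\G_n|}\Big]\sqrt{g(x^n_i(s))}\,\d w_i(s).
\]
The first two terms cancel in the limit by (L). By \eqref{pars}, the stochastic integral has variance at most
\[
\int_{t_n-r}^{T_n-r}(R_n+Z_n)(t)\,h_n(T_n-r-t)\,\d t\le\|g\|_\infty\int_{t_n-r}^\infty R_n+(\|g\|_\infty+1)\int_0^{T_n\wedge\beta_n}Z_n\to0 .
\]
For the range $t>\beta_n$, if present, we used $Z_n(\beta_n)\int_0^\infty h_n\le\beta_nZ_n(\beta_n)\le\int_0^{\beta_n}Z_n$. By shift invariance the conclusion holds at every active site in place of $o$. By Lemma~\ref{L.fin} it holds with $P$ in place of $P^n$.

\medskip\noindent{\bf 2.} Start two infinite systems $z,z'$ at time $S_n$, from $z^n(S_n)$ and from the constant $\vartheta_n$. Step 1 is the hypothesis of Proposition~\ref{P.forget} for $z-z'$. With Lemma~\ref{L.fin} we obtain
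\begin{equation}\label{close}
\E|z^n_u(T_n)-z'_u(T_n)|\to0,\qquad u\in\S .
\end{equation}
If $\vartheta_n\to\theta$, then Lemma~\ref{L.key} lets us replace $z'$ by $z^{S_n,\theta}$, and Corollary~\ref{C.eq} lets us replace that by $\zeta^\theta$. This proves the second claim.

\medskip\noindent{\bf 3.} By Corollary~\ref{C.eq}, the conditional law of $z'(T_n)$ given $\vartheta_n$ approaches $\nu_{\vartheta_n}$, uniformly in the value of $\vartheta_n$. So shift invariance and \eqref{close} give, for $f\in C(E)$ and $f_1\in C([0,1])$,
\[
\E\big[\CE^n(T_n)(f)\,f_1(\vartheta_n)\big]=\E\big[f(z^n(T_n))f_1(\vartheta_n)\big]=\E\big[\nu_{\vartheta_n}(f)f_1(\vartheta_n)\big]+o(1).
\]
Let $(\vartheta,\CE)$ be a limit point in law of $(\vartheta_n,\CE^n(T_n))$. The map $\theta\mapsto\nu_\theta$ is continuous by \eqref{eqprop}, so $\CE$ is a random shift invariant law with $\E[\CE\mid\vartheta]=\nu_\vartheta$. Ergodic laws are extreme among shift invariant laws, so $\CE=\nu_\vartheta$ a.s. The first claim follows by compactness.
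\end{proof}

\subsection{Proof of Theorem~\ref{T1}}\label{ss.pf1}

(a) By \eqref{eqprop}, $\CF g$ is Lipschitz and vanishes at $0$ and $1$. If $(\CF g)(\theta)=0$, then $x_0=\theta$ $\nu_\theta$-a.s., so $g(\theta)=0$ and $\theta\in\{0,1\}$. For $g(x)=dx(1-x)$, \eqref{eqprop} gives $(\CF g)(\theta)=d[\theta(1-\theta)-\hat B(\CF g)(\theta)]$, which is the claimed formula.

\medskip\noindent
(b) The martingales $X_n(s)=\hat\theta^n(s\beta_n)$ satisfy $X_n(0)\to\theta$ by (L). By \eqref{mart},
\[
\langle X_n\rangle_s=\int_0^s\CE^n(r\beta_n)(g(x_0))\,\d r .
\]
The integrand is bounded, so $(X_n)$ is tight. By Lemma~\ref{L.Z}, Proposition~\ref{P.loc} applies to every sequence $T_n\to\infty$. Hence $\langle X_n\rangle_s-\int_0^s(\CF g)(X_n(r))\,\d r\to0$ in $L_1$, by bounded convergence. Every limit point therefore solves the martingale problem for $\Theta$, which is well-posed by (a).

\medskip\noindent
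(c) By Proposition~\ref{P.loc} it suffices to show that $\hat\theta^n(T_n)\to\Theta(s)$ in law, because the law of $z^n(T_n)$ is $\E[\CE^n(T_n)]$. For $s<\infty$ this follows from (b). The bounded martingale $\Theta$ converges and $\int_0^\infty(\CF g)(\Theta)<\infty$, so $\Theta(\infty)\in\{0,1\}$. Since $\E[\hat\theta^n(t)(1-\hat\theta^n(t))]$ is non-increasing in $t$ and $\E[\hat\theta^n(t)]=\E[\hat\theta^n(0)]\to\theta$, the case $s=\infty$ follows too. \qed

\section{Proofs: fast growing seed-bank}\label{s.fast}

Section~\ref{ss.two} gives two second moment bounds. Section~\ref{ss.pf2} deduces Theorem~\ref{T2}, whose assumptions are in force.

\subsection{Two second moment bounds}\label{ss.two}

\begin{lemma}{\bf [Total noise]}\label{L.noise}
$\int_0^th_n\le|\G_n|W_n(t)^2$.
\end{lemma}

\begin{proof}
By \eqref{mild}, $(q_n*h_n)(r)=\E[\Var(x^n_0(r)\mid z^n(0))]\le\frac14$ for all $r$. So $\tilde q_n(t)\tilde h_n(t)\le t/4$. By \eqref{pars}, Cauchy--Schwarz and \eqref{res},
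\[
\tilde q_n(t)\ge\frac{\tilde p_n(t)^2}{t|\G_n|}=\frac t{|\G_n|W_n(t)^2}.
\]
Finally, $\int_0^th_n\le\e\,\tilde h_n(t)$.
\end{proof}

\begin{lemma}{\bf [Clustering to depth $L$]}\label{L.clus}
For every $\epsilon>0$ there is a $C_\epsilon$ such that, for $t>0$, $1\le L\le M_n$ and $u,v\in\S_n^L$,
\[
F_t(u,v):=\E[z^n_u(t)(1-z^n_v(t))]\le\epsilon+C_\epsilon\,\frac{1+H_n(L^\beta)}{H_n(t)} .
\]
\end{lemma}

\begin{proof}
{\bf 1.} Choose $\kappa>0$ with $g(x)\ge\kappa[x(1-x)-\epsilon]$ on $[0,1]$. Consider two independent lineages started at $u,v$, with joint generator $B^n_2$. Let $I_t$ be the time up to $t$ that they spend in $D=\{(u',u')\colon u'\text{ active}\}$. It\^o's formula gives $\partial_tF\le B^n_2F-\kappa1_D(F-\epsilon)$. By the Feynman--Kac formula,
\[
F_t(u,v)\le\epsilon+U_{uv}(t),\qquad U_{uv}(t)=\E[\e^{-\kappa I_t}].
\]
Let $q_{uv}(r)$ be the probability that the pair is in $D$ at time $r$, so that $q_{oo}=q_n$. The identity $1-\e^{-\kappa I_t}=\kappa\int_0^t\e^{-\kappa(I_t-I_r)}\d I_r$ and the Markov property give $U_{uv}=1-\kappa\,q_{uv}*U_{oo}$. Transforming this equation and using \eqref{mono}, we find
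\begin{equation}\label{ratio}
U_{uv}(t)\le\frac{2\tilde U_{uv}(t)}t=2\,\frac{1+\kappa[\tilde q_n(t)-\tilde q_{uv}(t)]}{1+\kappa\tilde q_n(t)} .
\end{equation}

\medskip\noindent{\bf 2.} We bound the numerator. Let $\tau_u$ be the first time the lineage from $u$ is active, and $p_u(r)$ the probability that it is active at time $r$. Put $k_u(r)=P^n_r(u,(\cdot,A))-p_u(r)/|\G_n|\in\ell^2(\G_n)$. Then
\[
q_{uv}=p_up_v/|\G_n|+\langle k_u,k_v\rangle .
\]
Up to a spatial shift, $k_u(r)=\E[k_o(r-\tau_u);\tau_u\le r]$. So \eqref{pars} and Lemma~\ref{L.R} give $\int_0^\infty\|k_u\|^2\le\int_0^\infty R_n\le C$. Since $p_n$ is non-increasing, $p_u(r)\ge p_n(r)\P(\tau_u\le r)\ge p_n(r)(1-\e^{-cr/L^\beta})$. Using this monotonicity again, and then \eqref{pt}, we get
\[
\tilde q_n(t)-\tilde q_{uv}(t)\le C+\frac2{|\G_n|}\int_0^\infty p_n(r)^2\e^{-cr/L^\beta}\d r\le C+\frac C{|\G_n|}\int_0^{L^\beta}p_n^2\le C+CH_n(L^\beta).
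\]

\medskip\noindent{\bf 3.} We bound the denominator. By \eqref{res}, $1/W_n(r)=\int_0^\infty\e^{-x}p_n(xr)\,\d x$. In $L_2(0,t)$, the norm of $p_n(x\,\cdot)$ is at most $\max(1,x^{-1/2})$ times the norm of $p_n$. Minkowski's inequality therefore gives $|\G_n|H_n(t)\le C\int_0^tp_n^2$. Hence $\tilde q_n(t)\ge cH_n(t)$ by \eqref{pars}. Insert both bounds into \eqref{ratio}.
\end{proof}

\subsection{Proof of Theorem~\ref{T2}}\label{ss.pf2}

(a) We have $\int_0^{T_n}Z_n\le4H_n(T_n)\to0$ by \eqref{pt}, and $T_n/\beta_n\le H_n(T_n)\to0$. By \eqref{mart} and (L), both parts of Proposition~\ref{P.loc} apply to every sequence of times in $[T_n/2,T_n]$. This gives the first claim, and also
\[
\sup_{T_n/2\le t\le T_n}\E|x^n_i(t)-\zeta^\theta_{(i,A)}(t)|\to0 .
\]
The second claim follows from \eqref{dorm} with $s=T_n/2$, since $\min_{m\le L_n}e_mT_n\to\infty$.

\medskip\noindent
(b) For $x,x'\in[0,1]$ we have $|x-x'|\le x(1-x')+x'(1-x)$ and $|x-1\{x>\frac12\}|\le2x(1-x)$. So Lemma~\ref{L.clus} gives the first claim. The second follows because $\E[x^n_0(T_n)]\to\theta$ by (L).

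\medskip\noindent
(c) By \eqref{mart} and Lemma~\ref{L.noise}, $\E(\hat\theta^n(T_n)-\hat\theta^n(0))^2\le W_n(T_n)^2/W_n(\infty)^2$. This proves the first claim.

For the second, note that $W_n(2t)\le2W_n(t)$, so that $T_n'\ge2T_n$ for large $n$. By \eqref{mild}, $\E[x^n_0(T'_n)\mid z^n(T_n)]$ is the sum of $(P^n_{T'_n}z^n(0))_o$ and a stochastic integral. By \eqref{pars}, \eqref{pt} and Lemma~\ref{L.noise}, this integral has variance
\[
\int_0^{T_n}q_n(T'_n-s)h_n(s)\,\d s\le\|g\|_\infty\int_{T_n}^\infty R_n+\frac{p_n(T'_n/2)^2}{|\G_n|}\int_0^{T_n}h_n\le o(1)+\frac{16\,W_n(T_n)^2}{W_n(T'_n)^2}\to0 .
\]
So the conditional expectation tends to $\theta$ by (L). Applying (b) with $L_n=1$ at both times, we conclude that $\E[\Upsilon_n(T_n)\Upsilon_n(T'_n)]\to\theta^2$. \qed

\appendix
\section{Necessity of the conditions for $\rho=\infty$}\label{app}

This appendix is not used in the proofs above. Let $\rho=\infty$, let Assumptions~\ref{A1}--\ref{A3} hold, and let $a$ be symmetric, as in \cite{GH23}. The objects $\hat B$, $\nu_\theta$ and $\Theta$ do not depend on $M_n$, so they are available whether or not (G) holds.

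\begin{proposition}{\bf [Necessity]}
\begin{itemize}
\item[{\rm(a)}] If $z^n(0)\equiv\theta\in(0,1)$ and $\CL[z^n(s\beta_n)]\to\E[\nu_{\Theta(s)}]$ for all $s>0$, then {\rm(G)} holds.
\item[{\rm(b)}] If $H_n(\beta_n^*)\to0$ and $\CL[z^n(T_n)]\to\nu_\theta$ whenever $1\ll T_n\ll\beta_n$, then {\rm(L)} holds.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Put $h(s)=\E[(\CF g)(\Theta(s))]$. The hypothesis and \eqref{eqprop} give $h_n(s\beta_n)\to h(s)$ and $\Var\,x^n_0(s\beta_n)\to\int_0^sh+\hat Bh(s)$. Since $\Var\,x^n_0=q_n*h_n$, it follows that $\tilde q_n(\beta_n)\to1+\hat B$. Now $q_n\ge1/\beta_n+R_n$ and $R_n\to q$ pointwise. Hence
\begin{equation}\label{nec}
\limsup_n\int_L^\infty\e^{-r/\beta_n}R_n(r)\,\d r\le\int_L^\infty q .
\end{equation}
Write $W=W_n(\infty)$. For $0<\lambda\le1/(4L)$ take $t=\min(W/\lambda,\beta_n)$. By \eqref{res},
\[
\int_L^\infty\e^{-r/t}\varphi_n(\lambda,r)\,\d r\ge\frac t{2W}-L\ge\frac t{4W}.
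\]
Cauchy--Schwarz then gives $\int_L^\infty\e^{-r/\beta_n}\varphi_n(\lambda,r)^2\,\d r\ge t/(16W^2)$. Summing over $\xi\ne1$ with $\lambda_\xi\le1/(4L)$, we see that the integral on the left of \eqref{nec} is at least $\frac1{16}\min\{(\Gamma_n-4L)/W,1\}$. Let $n\to\infty$ and then $L\to\infty$.

\medskip\noindent
(b) Let $1\ll t_n\ll\beta_n$. By conditional Jensen, Lemma~\ref{L.fin} and \eqref{mild}, for every $L$,
\[
\E\big((P^n_{t_n}z^n(0))_o-\theta\big)^2\le\E\big((P^n_Lz^n(t_n-L))_o-\theta\big)^2\to\Var_{\nu_\theta}\big((P_Lz)_o\big)\le\|g\|_\infty\int_L^\infty q .
\]
So (L) holds for such sequences. Since $\beta_n^*/\beta_n\le H_n(\beta_n^*)\to0$, we may take $\beta_n^*\ll t_n\ll\beta_n$. Conditioning on the first wake-up time then gives $\max_{u\in\S_n}\|(P^n_{t_n}z^n(0))_u-\theta\|_2\to0$. This maximum is non-increasing in time, which covers all larger times.
\end{proof}

\paragraph{Examples.} Neither condition is automatic.

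For (G), take simple random walk on $\mathbb Z$ and $\gamma<\frac12$, a case listed in \cite{GH23}. Every sequence $M_n$ is in the slow regime. But $\Gamma_n\asymp|\G_n|$, so the scheme fails unless $M_n^{1-\alpha}\gg|\G_n|$.

For (L), take $\G=\mathbb Z^d$ and $\theta\in(0,1)$. Choose $n_k$ with $W_{n_{k-1}}(\infty)\ll W_{n_k}(\infty)$. Let $\chi^k$ be independent, stationary, finitely dependent $\{0,1\}$-valued fields with mean $\theta$, such that $\chi^k$ is constant on $\G_{n_k}$ with probability at least $1-1/k$. Such fields arise by thresholding moving averages of i.i.d.\ Gaussians over large boxes. Put $y_{i,m}=\chi^k_i$ for $M_{n_{k-1}}<m\le M_{n_k}$, and set all other coordinates equal to $\theta$. This law is mixing and all its means equal $\theta$, so it is ergodic and colour regular, as \cite{GH23} requires. Yet $\hat\theta^{n_k}(0)$ is asymptotically Bernoulli. By the martingale property so is $\hat\theta^{n_k}$ at all later times, and the stated conclusions fail in both regimes.

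\end{document}
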